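\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\MDIST}{\textsc{Matching Distance}}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}

\title{Shortest Reconfiguration of Matchings\\ Beyond Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place unlabelled tokens on pairwise disjoint edges of a graph, and move them one at a time so that the occupied edges stay disjoint. Bousquet, Hatanaka, Ito and M\"uhlenthaler showed that in bipartite graphs the distance $\ell$ between two such configurations is fixed-parameter tractable in the size $d$ of their symmetric difference. They asked whether this holds in all graphs, and suggested an extension to independent sets of claw-free graphs. We answer both questions in the negative: the problem is W[1]-hard even for the parameter $\ell$, and even if deleting a single edge makes the graph bipartite. We then determine the best asymptotic approximation factor for the parameter $\ell$. For independent sets of any claw-free graph, and hence for matchings of any graph, we compute a transformation of length at most $2\ell+2d$ in time $2^{O(\ell)}n^{O(1)}$. Under the Exponential Time Hypothesis the factor $2$ cannot be improved, already for matchings, whatever additive function of $d$ is allowed.
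\end{abstract}

\section{Introduction}

In a reconfiguration problem we are given two solutions of a combinatorial problem, and we have to turn one into the other by small modifications while staying feasible; see~\cite{Nishimura} for a survey. When the existence of a transformation is easy to decide, the next question is how long it has to be. This is often NP-hard, but short transformations can sometimes be found in fixed-parameter tractable (FPT) time. Flips in triangulations of planar point sets are a well-known example~\cite{KSX}, and matchings of bipartite graphs are another~\cite{BHIM}. We show that matchings of general graphs behave differently, and we identify what a fixed-parameter algorithm can still achieve for them.

\paragraph*{Reconfiguration of matchings and independent sets.}
Think of an independent set as a placement of tokens on vertices. A \emph{move}, or \emph{jump}, takes one token to another vertex so that the set remains independent. It is a \emph{slide} if the two vertices are adjacent. A \emph{transformation} is a sequence of moves, and the \emph{distance} between two independent sets of equal size is the length of a shortest transformation between them. Matchings are the independent sets of the line graph, so these notions apply to them as well.
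\begin{quote}
\MDIST\\
\textbf{Input:} Graph $G$ and two matchings $M_s,M_t$ of $G$ of equal size.\\
\textbf{Task:} Compute the distance between $M_s$ and $M_t$.
\end{quote}
Line graphs are \emph{claw-free}: no vertex has three pairwise non-adjacent neighbors. We write $\ell$ for the distance and $d$ for the size of the symmetric difference of the two given sets. Since $d\le 2\ell$, an FPT algorithm for the parameter $d$ is also one for the parameter $\ell$.

\paragraph*{Related results.}
Whether the distance is finite can be decided in polynomial time. This was shown by Ito et al.~\cite{Ito} for matchings, and by Bonsma, Kami\'nski and Wrochna~\cite{BKW} for claw-free graphs. Computing the distance of two matchings is NP-hard~\cite{BHIM,GKM}, and it is NP-hard to approximate within a sublogarithmic factor~\cite{BHIM}. Matchings that miss exactly one vertex have been studied under the name \emph{odd matchings}. For them, Aichholzer et al.~\cite{Odd} proved NP-hardness in grid graphs and a linear bound on finite distances, and gave an FPT algorithm for a geometric variant. Dorfer~\cite{Dorfer} proved log-APX-hardness. For independent sets, the parameter $\ell$ is W[1]-hard already in $2$-degenerate graphs~\cite{AHM}.

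The closest result to ours is due to Bousquet, Hatanaka, Ito and M\"uhlenthaler~\cite{BHIM}. They solve \MDIST{} in bipartite graphs in time $2^d n^{O(1)}$ by a reduction to \textsc{Directed Steiner Tree}. They leave non-bipartite graphs as an open problem, and they name claw-free graphs as a possible further generalization. As far as we know, both questions have remained open, and no constant-factor FPT approximation was known in either setting.

\paragraph*{Our results.}
Our first theorem settles both questions. Call an instance of \MDIST{} \emph{almost bipartite} if deleting one edge makes the graph bipartite and both matchings miss exactly one vertex. ETH stands for the Exponential Time Hypothesis.

\begin{theorem}\label{thm:hard}
\MDIST{} is W[1]-hard parameterized by $\ell$, and hence by $d$, even on almost bipartite instances. Under ETH it has no algorithm with running time $f(\ell)\,n^{o(\ell/\log \ell)}$, for any computable function $f$.
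\end{theorem}

The generalization to claw-free graphs does hold for the parameter $\ell$ if we give up a factor of two.

\begin{theorem}\label{thm:alg}
Given two independent sets at finite distance $\ell$ in a claw-free graph, a transformation of length at most $2\ell+2d$ can be computed in time $2^{O(\ell)}n^{O(1)}$. In particular, this holds for matchings of arbitrary graphs.
\end{theorem}

The factor is optimal, even in the most restricted of these settings.

\begin{theorem}\label{thm:gap}
Assume ETH. Let $\varepsilon>0$, and let $f$ and $g$ be computable functions. No algorithm with running time $f(\ell)\,n^{O(1)}$ computes a number between $\ell$ and $(2-\varepsilon)\ell+g(d)$ for all almost bipartite instances of \MDIST.
\end{theorem}

\begin{corollary}[$\ast$]\label{cor:cubic}
With $d$ in place of $\ell$ as the parameter, Theorems~\ref{thm:hard} and~\ref{thm:gap} hold on graphs of maximum degree three.
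\end{corollary}

In almost bipartite instances every move is a slide, so the lower bounds also apply to token sliding.

The reduction shows that one additional edge lets a transformation traverse an out-tree and an in-tree, and pay only once for certain parts that they share. Overlapping trees are also the source of hardness for \textsc{Strongly Connected Steiner Subgraph}, where a similar threshold of two is known~\cite{GNS,CHK,CFM}. Our encoding of constraints follows that line of work, and we use pendant $4$-cycles as terminals as in~\cite{BHIM}.

The main ingredient of Theorem~\ref{thm:alg} is structural. It says that any family of alternating paths in a claw-free graph can be replaced by a forest of alternating paths that is no larger than their union (Lemma~\ref{lem:forest}). Its proof adapts the ear decomposition of factor-critical graphs~\cite{LP}, using claw arguments in the style of Minty~\cite{Minty}. Tree-shaped transformations of matchings appear already in~\cite{BHIM,Odd}.

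Three questions remain open. We do not know whether the additive term in Theorem~\ref{thm:alg} is needed, so the best purely multiplicative factor is only known to lie between $2$ and $6$. We also do not know whether a constant factor is achievable in FPT time for the parameter $d$, or whether \MDIST{} is polynomial for every fixed $d$.

\paragraph*{Notation.}
Graphs are simple, and $n$ is the number of vertices. We write $A\symdiff B$ for the symmetric difference, $x\sim y$ if $x$ and $y$ are adjacent, and $x\perp y$ if they are distinct and non-adjacent. Statements marked $(\ast)$ are proved in the appendix.

Section~\ref{sec:hard} proves Theorems~\ref{thm:hard} and~\ref{thm:gap}. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}.

\section{Hardness of \MDIST}\label{sec:hard}

We reduce from \textsc{2-CSP}. An instance consists of variables over a finite alphabet and $m$ \emph{constraints}. A constraint $e=xy$ specifies the \emph{allowed} pairs of values for two variables $x$ and $y$. Each variable $x$ occurs in $\deg(x)\ge1$ constraints. The \emph{value} of the instance is the largest fraction of constraints satisfied by one assignment.

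An instance is \emph{bipartite} if the variables are split into left and right ones, and in each constraint $xy$ the variable $x$ is left and $y$ is right. Any instance can be made bipartite by doubling $m$: introduce for each constraint a variable whose values are the allowed pairs, and require it to agree with the two original variables.

\begin{theorem}[\cite{Marx,GLRSW,Rao}]\label{thm:csp}
The following hold for bipartite \textsc{2-CSP} instances of size $N$ and every computable function $f$.
\begin{enumerate}
\item[(a)] Satisfiability is W[1]-hard parameterized by $m$. Under ETH it cannot be decided in time $f(m)N^{o(m/\log m)}$.
\item[(b)] Under ETH, for every $\delta>0$, satisfiable instances cannot be distinguished from instances of value at most $\delta$ in time $f(m)N^{O(1)}$.
\end{enumerate}
\end{theorem}

In (a), W[1]-hardness follows from \textsc{Clique}, and the ETH bound is due to Marx~\cite{Marx}. Part (b) is the standard amplified form of the Parameterized Inapproximability Hypothesis, which Guruswami et al.~\cite{GLRSW} derived from ETH. They state it for some $\delta<1$, parameterized by the number of variables. Merging parallel constraints and rounding their multiplicities bounds $m$ in terms of that parameter. The bipartite transformation above keeps a constant gap and produces projection constraints, and parallel repetition~\cite{Rao} then gives every $\delta>0$.

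\subsection{The Construction}

Fix a bipartite instance and integers $L\ge2$ and $W\ge1$. We first build a digraph $D$, starting from a single node $o$.
\begin{itemize}
\item For each variable $x$ and value $\alpha$, add a directed path $P_{x,\alpha}$ on $W\deg(x)$ nodes. If $x$ is a left variable, add an arc from $o$ to the first node of the path. If $x$ is a right variable, add an arc from its last node to $o$.
\item For each constraint $e$, add a directed $2$-cycle on nodes $p_e,p'_e$ and another on nodes $q_e,q'_e$.
\item For each constraint $e=xy$ and allowed pair $(\alpha,\beta)$, add a directed cycle $Z_{e,\alpha,\beta}=z_1z_2\dots z_L$. Add an \emph{entry arc} from the last node of $P_{x,\alpha}$ to $z_1$ and an \emph{exit arc} from $z_1$ to the first node of $P_{y,\beta}$. Also add the two \emph{link arcs} $z_Lp_e$ and $q_ez_2$.
\end{itemize}
For each node $v$ of $D$, the graph $G$ has two vertices $v^-,v^+$, joined by the \emph{node edge} of $v$. For each arc $uv$ it has the \emph{arc edge} $u^+v^-$. Finally, it has a vertex $r$ adjacent to $o^-$ and $o^+$. Deleting the edge $ro^+$ makes $G$ bipartite.

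Let $M_s$ consist of all node edges. The $2$-cycles on $p_e,p'_e$ and on $q_e,q'_e$ become $4$-cycles of $G$, which we call \emph{terminals}. We obtain $M_t$ from $M_s$ by replacing, in each terminal, the two node edges by the two arc edges. Thus the instance is almost bipartite and $d=8m$.

Every matching in a transformation misses exactly one vertex, the \emph{hole}. A move joins the hole to a neighbor, the \emph{pivot}, and the former partner of the pivot becomes the new hole. The hole follows arcs forwards while it is on a vertex $v^+$, and backwards while it is on a vertex $v^-$. Each constraint forces a visit of both kinds to one of its cycles, and the two visits are cheaper if they use the same cycle.

\subsection{Proof of Theorem~\ref{thm:hard}}

Let $\ell^*:=3+(4W+2L+8)m$.

\begin{lemma}\label{lem:ub}
If the \textsc{2-CSP} instance is satisfiable, then $\ell\le\ell^*$.
\end{lemma}
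\begin{proof}
A satisfying assignment selects one path for each variable and one cycle $z_1\dots z_L$ for each constraint. We describe a transformation by its pivots. The first pivot is $o^-$, which brings the hole to $o^+$.

For each left variable $x$ in turn, use the pivots $v^-$ for the nodes $v$ of its selected path, from first to last. Then, for each constraint $e$ containing $x$, use the $L+4$ pivots
\[
z_1^-,\ \dots,\ z_L^-,\ p_e^-,\ (p'_e)^-,\ p_e^-,\ z_1^- .
\]
This reconfigures the terminal of $p_e$, replaces the node edges of the selected cycle by its arc edges, and returns the hole to the end of the path. Afterwards undo the moves along the path.

Next use the pivot $r$, which brings the hole from $o^+$ to $o^-$. For each right variable $y$ in turn, use the pivots $v^+$ along its selected path, from last to first. Then, for each constraint $e$ containing $y$, use the $L+4$ pivots
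\[
z_1^+,\ q_e^+,\ (q'_e)^+,\ q_e^+,\ z_2^+,\ \dots,\ z_L^+,\ z_1^+ .
\]
This reconfigures the terminal of $q_e$, restores the node edges of the selected cycle, and returns the hole to the start of the path. Again undo the moves along the path.

The final pivot $o^+$ yields $M_t$. The length is $3+2W\sum_x\deg(x)+2(L+4)m=\ell^*$.
\end{proof}

Given a list $\Lambda_x$ of values for each variable $x$, call a constraint $xy$ \emph{violated} if $\Lambda_x\times\Lambda_y$ contains no allowed pair.

\begin{lemma}\label{lem:lb}
For every transformation from $M_s$ to $M_t$ there are nonempty lists $\Lambda_x$ such that its length is at least
\[
3+2W\sum_{e=xy}\bigl(|\Lambda_x|+|\Lambda_y|\bigr)+(2L+8)m+(2L-2)\kappa ,
\]
where $\kappa$ is the number of violated constraints.
\end{lemma}
\begin{proof}
Each move removes one edge, so it suffices to count edges that are removed at some time. These include every node edge that is ever absent, and every edge outside $M_t$ that is ever present.

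Only one vertex of a terminal has neighbors outside it. If that vertex is matched outside the terminal, then one of the other three is the hole. Hence no link arc is used while the hole is outside the terminals.

Fix a constraint $e=xy$. Consider the first move that removes a node edge of the terminal of $p_e$. Its pivot is $p_e^-$, and just before this move the hole is the vertex $z_L^+$ of some cycle $Z=Z_{e,\alpha,\beta}$. The matching at that time is forced along a path. For $i=L,\dots,2$ in turn, $z_i^-$ must be matched to $z_{i-1}^+$. Then $z_1^-$ must use the entry arc. Continuing backwards, all arcs of $P_{x,\alpha}$ are used, as is the arc from $o$ to this path. Finally, $r$ is matched to $o^-$. The node edges of $Z$, of $P_{x,\alpha}$ and of $o$ are absent. We put $\alpha$ into $\Lambda_x$.

Likewise, just before the terminal of $q_e$ first changes, the hole is the vertex $z_2^-$ of some cycle $Z'=Z_{e,\alpha',\beta'}$. The matching then uses the arcs $z_2z_3,\dots,z_Lz_1$, the exit arc, all arcs of $P_{y,\beta'}$, the arc from this path to $o$, and the edge $ro^+$. The node edges of $Z'$ and of $P_{y,\beta'}$ are absent. We put $\beta'$ into $\Lambda_y$.

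We have found the following pairwise distinct removed edges.
\begin{itemize}
\item The three edges of the triangle $r,o^-,o^+$.
\item For each terminal, its two node edges and the edge of one link arc. These are $6m$ edges in total.
\item For each variable $x$ and each $\alpha\in\Lambda_x$, the $2W\deg(x)$ node and arc edges of $P_{x,\alpha}$, including its arc at $o$.
\item For each constraint, $2L$ edges at $Z$ and $2L$ edges at $Z'$, including the entry and exit arcs. Together these are $4L$ edges if $Z\ne Z'$, and $2L+2$ edges if $Z=Z'$.
\end{itemize}
If $Z=Z'$, then the constraint is not violated. Summing up gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $L=2$ and $W=1$, so that $\ell^*=16m+3$. By Lemma~\ref{lem:lb}, a transformation of length at most $\ell^*$ gives lists of size one with $\kappa=0$, that is, a satisfying assignment. Together with Lemma~\ref{lem:ub}, this shows that $\ell\le\ell^*$ if and only if the instance is satisfiable. The graph has polynomial size, so Theorem~\ref{thm:csp}(a) applies.
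\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

We may assume that $\varepsilon<1$ is rational. Put $\eta:=\varepsilon/6$, $\tau:=\lceil4/\eta\rceil$ and $\delta:=\eta^3/\tau^2$. Given an instance from Theorem~\ref{thm:csp}(b), let $L:=\tau W$, where $W$ is the least positive integer with $\eta L\ge 11$ and $4\eta Lm\ge g(8m)$. Then $\ell^*$ depends only on $m$, and $\ell^*\le2(1+\eta)Lm$.

If the instance is satisfiable, then by Lemma~\ref{lem:ub}
\[
(2-\varepsilon)\ell+g(d)\le 4Lm\bigl((1-3\eta)(1+\eta)+\eta\bigr)<4(1-\eta)Lm .
\]

Now let the value be at most $\delta$. Consider a transformation of length at most $4Lm$, and its lists from Lemma~\ref{lem:lb}. They satisfy $\sum_{e=xy}(|\Lambda_x|+|\Lambda_y|)\le2\tau m$. So at most $\eta m$ constraints have $|\Lambda_x|+|\Lambda_y|>2\tau/\eta$. Give every variable a uniformly random value from its list. Each of the remaining constraints that is not violated is then satisfied with probability at least $(\eta/\tau)^2$. Hence there are at most $\delta m(\tau/\eta)^2=\eta m$ such constraints, and $\kappa\ge(1-2\eta)m$. By Lemma~\ref{lem:lb}, the length is at least
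\[
(2L+2)m+(2L-2)(1-2\eta)m\ge4(1-\eta)Lm .
\]
Thus $\ell\ge4(1-\eta)Lm$ in this case.

An algorithm as in the theorem would distinguish the two cases. We may stop it after $\max_{i\le\ell^*}f(i)\cdot n^{O(1)}$ steps, because it finishes within this time on satisfiable instances. This contradicts Theorem~\ref{thm:csp}(b).\qed

\section{Approximating the Distance in Claw-Free Graphs}\label{sec:alg}

Let $I$ and $J$ be independent sets of equal size in a claw-free graph $G$. We call the vertices of $I$ \emph{black} and all other vertices \emph{white}. A white vertex has at most two black neighbors.

The components of $G[I\symdiff J]$ are paths and even cycles. Let $\cC$ be the set of cycles, and for $C\in\cC$ let $A_C:=V(C)\cap I$ and $Y_C:=V(C)\cap J$. To \emph{switch} $C$ is to replace $A_C$ by $Y_C$. By the following result, the cycles are the only obstacle.

\begin{theorem}[\cite{KMM}]\label{thm:kmm}
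Let $I'$ and $I''$ be independent sets of equal size. If $G[I'\symdiff I'']$ has no cycle, then a transformation from $I'$ to $I''$ of length $|I'\setminus I''|$ exists and can be computed in polynomial time.
\end{theorem}

Each part of the next fact holds because a counterexample contains a claw.

\begin{fact}\label{fact:claw}
Let $z$ be a white vertex with two black neighbors $b$ and $t$.
\begin{enumerate}
\item[(a)] If $x\perp y$ are white and neither is adjacent to $t$, then $z\perp x$ or $z\perp y$.
\item[(b)] If $x$ is white and adjacent to neither $b$ nor $t$, then $z\perp x$.
\end{enumerate}
In particular, a white vertex without a neighbor in $A_C$ has no neighbor in $Y_C$.
\end{fact}

\subsection{Chains and Forests}

A \emph{step at $b$} is a pair $(w,b)$, where $b$ is black and $w$ is a white neighbor of $b$. It stands for the slide from $b$ to $w$. The step is \emph{initial} if $w$ has no other black neighbor. Otherwise the other black neighbor of $w$ is the \emph{origin} of the step. A step $(w,b)$ \emph{enables} a step $(w',b')$ if the latter has origin $b$ and $w\perp w'$.

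A \emph{chain} is a sequence of steps $(w_1,b_1),\dots,(w_j,b_j)$ with distinct black vertices, in which the first step is initial and each step enables the next. Its \emph{root} is $b_1$. A chain contains all black neighbors of its white vertices. By Fact~\ref{fact:claw}(b), its white vertices are distinct and pairwise non-adjacent. Hence its slides can be performed in order, starting from $I$.

A \emph{forest} is a rooted forest whose nodes are labelled by steps, such that the labels along every downward path from a root node form a chain. Its size $|F|$ is its number of nodes. Different branches may use the same vertices of $G$. A chain or forest \emph{meets} a set of black vertices if it has a step at one of them.

For $\cT\subseteq\cC$, a \emph{$\cT$-forest} is a forest that meets $A_C$ for every $C\in\cT$, and none of whose initial steps is at a vertex of a cycle in $\cT$.

\begin{lemma}\label{lem:tour}
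Given a $\cT$-forest $F$, we can switch all cycles of $\cT$, and leave $I$ otherwise unchanged, with at most $2|F|+\sum_{C\in\cT}|A_C|$ moves.
\end{lemma}
\begin{proof}
Traverse $F$ depth-first. Perform the slide of a node on entering it, and undo the slide on leaving it, with the following exception. For $C\in\cT$, consider the nodes that have a step at $A_C$ and no proper ancestor with this property, and let $x_C$ be the last of them in the traversal. On leaving $x_C$, we go directly to the configuration of its parent with $C$ switched.

From then on, no step at $A_C$ is entered or lies on the current chain. By Fact~\ref{fact:claw}, the white vertices of the current chain therefore never have a neighbor on $C$. So all configurations are independent.

Let $(w,a)$ be the label of $x_C$. Its origin is a black vertex outside $A_C$, and so has no neighbor in $Y_C$. As $w$ is not the center of a claw, it has at most one neighbor in $Y_C$. Hence the configurations before and after leaving $x_C$ differ in the set $(A_C\setminus\{a\})\cup\{w\}\cup Y_C$, which induces no cycle. By Theorem~\ref{thm:kmm}, $|A_C|$ moves suffice for this change.
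\end{proof}

Two chains that meet cannot in general be merged, because the combined sequence may use a black vertex twice. The next lemma shows that they can nevertheless be rearranged into a small forest.

\begin{lemma}\label{lem:forest}
Let $T_1,\dots,T_q$ be sets of black vertices. Suppose that each $T_i$ is met by a given chain, and let $U$ be the set of all vertices on the given chains. Then there is a forest of size at most $|U|$ that meets every $T_i$, uses only vertices of $U$, and has initial steps only at roots of the given chains.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:forest}}

We work in $G[U]$. Choose an inclusion-wise minimal subset $S$ of the given roots such that every $T_i$ is met by some chain with root in $S$. From now on, ``chain'' means a chain of $G[U]$ with root in $S$. A step is \emph{reachable} if it lies on a chain. By minimality, each $b\in S$ has a \emph{private target}, that is, a set $T_i$ that is met only by chains with root $b$. Fix a chain $Q_b$ whose last black vertex lies in this target.

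We build the forest in rounds. Let $R$ be the set of black vertices used so far; initially $R=\emptyset$. A step at a vertex outside $R$ is \emph{available} if it is an initial step at a vertex of $S$, or if it is enabled by the label of an existing node. An available step can be added to the forest, as a root node or as a child of a node that enables it. We maintain the following invariant.
\begin{quote}
Every reachable step at a vertex outside $R$ whose origin lies in $R$ is available.
\end{quote}
Each round adds a nonempty \emph{block} $X$ of black vertices to $R$, together with nodes for some steps at $X$. To preserve the invariant we only need to consider reachable steps $(z,t)$ with origin in $X$ and $t\notin R\cup X$. We call them the \emph{exits} of the block. As long as there is a reachable step at a vertex outside $R$, we apply the first of the following cases that holds.

\paragraph*{Case 1: There are an available step $(w,b)$ and a reachable step $(w',b)$ with $w\perp w'$.}
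Take a chain ending with $(w',b)$, and let $(w_1,b_1),\dots,(w_p,b_p)$ be its longest final segment with no step at $R$. The step $(w_1,b_1)$ is available. Put $w_{p+1}:=w$ and $X:=\{b_1,\dots,b_p\}$. We add the two branches
\[
(w_1,b_1),(w_2,b_2),\dots,(w_p,b_p)\quad\text{and}\quad(w_{p+1},b_p),(w_p,b_{p-1}),\dots,(w_2,b_1).
\]
Each starts with an available step, and in each of them every step enables the next.

Let $(z,t)$ be an exit with origin $b_i$. We have $w_i\perp w_{i+1}$, and the black neighbors of these two vertices lie in $R\cup X$. By Fact~\ref{fact:claw}(a), one of $(w_i,b_i)$ and $(w_{i+1},b_i)$ enables $(z,t)$.

\paragraph*{Case 2: Some available step $(w,b)$ is not initial.}
Let $r\in R$ be its origin. Put $X:=\{b\}$ and add all available steps at $b$.

An exit $(z,t)$ is enabled by some reachable step $(w',b)$. If that step is available, we are done. Otherwise, by the invariant, it has an origin outside $R$. Then $w'\ne w$, and $w\sim w'$ because Case~1 does not hold. Moreover $w'\perp z$, and neither $w'$ nor $z$ is adjacent to $r$. Fact~\ref{fact:claw}(a), applied to $w$, gives $w\perp z$. So $(w,b)$ enables the exit.

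\paragraph*{Case 3: All available steps are initial.}
By the invariant, no chain passes from $R$ to a black vertex outside $R$. In particular, there is some $b\in S\setminus R$. We also have the following property.
\begin{itemize}
\item[(H)] If two chains end at the same black vertex outside $R$ and share no other black vertex, then their last white vertices are equal or adjacent.
\end{itemize}
Suppose not. Follow the first chain, and then traverse the second one backwards up to its root. This gives a reachable step at that root, whose white vertex is distinct from and non-adjacent to the first white vertex of the second chain. The root lies outside $R$, so Case~1 would hold.

Say that $b'\in S\setminus\{b\}$ \emph{reaches} $b$ if some chain with root $b'$ contains $b$. In that case $b'\notin R$. If no vertex reaches $b$, then every reachable step at $b$ is initial. We put $X:=\{b\}$ and add all these steps, which preserves the invariant. Otherwise the next claim shows that two roots face each other along a common path.

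\begin{claim}[$\ast$]\label{claim:roots}
Let $b\in S\setminus R$, let $Q_b=(v_0,t_0),(v_1,t_1),\dots$, and let $b'$ reach $b$.
\begin{enumerate}
\item[(i)] The vertex $b'$ lies on $Q_b$, say $b'=t_k$.
\item[(ii)] Let $Q$ be a chain with root $b'$ that has a step at $b$, followed by a step $(z,t)$ with $z\sim v_0$ and $t\ne t_1$. Then $Q$ begins with steps of the form $(u_k,t_k),\dots,(u_1,t_1),(u_0,t_0)$. Moreover, $u_{i-1}\perp v_{i+1}$ for $0<i<k$.
\item[(iii)] The chain $Q_{b'}$ satisfies the hypothesis of (ii).
\end{enumerate}
\end{claim}

Among the vertices that reach $b$, let $b'=t_k$ be the last one on $Q_b$. Put $X:=\{t_0,\dots,t_k\}$. This set is disjoint from $R$, and by (i) it contains every vertex that reaches $b$. By (ii) and (iii), $Q_{b'}$ begins with steps $(u_k,t_k),\dots,(u_0,t_0)$.

Call a chain \emph{straight} if its sequence of black vertices has the form $t_i,t_{i+1},\dots,t_j$ or $t_j,t_{j-1},\dots,t_i$, where $0\le i\le j\le k$. We add one node for each step that lies on a straight chain. If the step is not initial, its parent is the node of the preceding step on such a chain. All resulting downward paths are straight chains.

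No white vertex $w$ is used by two of these steps. Otherwise an increasing straight chain would contain consecutive steps $(u,t_i),(w,t_{i+1})$, and a decreasing one would contain $(w,t_i)$. Cut at $t_i$, the two chains would contradict (H), since $u\perp w$.

It remains to consider an exit $(z,t)$. Let $t_i$ be its origin, and let $Q$ be a chain ending with it.
\begin{itemize}
\item Suppose $i=0$. If $z\perp v_0$, or if $Q$ has root $b$, then an initial step at $b$ enables the exit. Otherwise the root of $Q$ reaches $b$, and so lies in $X$. By (ii), $Q$ is straight up to $b$. Hence its step at $b$ has been added.
\item Suppose $i=k$. As before, we are done unless $z\sim u_k$ and $Q$ has a root $b''\ne b'$. Apply (ii) with $b'$ in place of $b$. It shows that, up to $b'$, the chain $Q$ visits the black vertices of an initial segment of $Q_{b'}$ in reverse order. If $b''\notin X$, then $Q$ passes through $b$. So $b''$ reaches $b$ and lies in $X$, a contradiction. Hence $Q$ is straight up to $b'$, and its step at $b'$ has been added.
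\item Suppose $0<i<k$. The vertices $z$, $u_{i-1}$ and $v_{i+1}$ are distinct neighbors of $t_i$, and $u_{i-1}\perp v_{i+1}$. So $z\sim u_{i-1}$ or $z\sim v_{i+1}$. By Fact~\ref{fact:claw}(a), we get $z\perp u_i$ in the first case and $z\perp v_i$ in the second. Both $(u_i,t_i)$ and $(v_i,t_i)$ have been added.
\end{itemize}
This completes Case~3.

When the process stops, $R$ contains every black vertex that lies on a chain. So the forest meets every $T_i$. Each step is added at most once, and its origin, if any, lies in the same block or an earlier one. A white vertex therefore occurs in two nodes only if it is one of $w_2,\dots,w_p$ in a round of Case~1. Such a round adds $p$ black vertices to $R$. Hence the size of the forest is at most the number of white vertices plus the number of black vertices of $U$.\qed

\subsection{Switching a Cycle from the Inside}

In a claw-free graph, it may be possible to switch a cycle only by moving its own tokens around it many times. This was analyzed by Bonsma, Kami\'nski and Wrochna~\cite{BKW}, whose observations we now recall and supplement by length bounds.

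Fix $C\in\cC$, and write $A=A_C$ and $Y=Y_C$. For $i\in\{0,1,2\}$, let $N_i$ be the set of vertices outside $Y$ with exactly $i$ neighbors in $Y$. These sets partition $V(G)\setminus Y$, with $A\subseteq N_2$ and $I\setminus A\subseteq N_0$. An edge between $N_0$ and $N_2$ would create a claw, so there is none.

An \emph{internal resolution} of $C$ is a sequence of slides, starting from $I$, whose last slide goes from $N_2$ to $N_1$ and whose other slides stay within $N_2$. Let $\rho_C$ be the minimum length of an internal resolution, or $\infty$ if there is none.

\begin{lemma}\label{lem:exit}
Consider a sequence of slides starting from $I$. Until the first time a token leaves $N_2$, every slide stays within $N_2$ or within $N_0$. The first token to leave $N_2$ goes to $N_1$.

Furthermore, $C$ can be switched with at most $\rho_C+|A|$ moves, even after other cycles of $\cC$ have been switched.
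\end{lemma}
\begin{proof}
A vertex of $Y$ is adjacent to at most two tokens, and $|A|=|Y|$. So, while the tokens of $A$ remain in $N_2$, each vertex of $Y$ is adjacent to exactly two of them. During this time all other tokens lie in $N_0$, and each token of $A$ keeps its two neighbors in $Y$. The first token to leave $N_2$ cannot go to $Y$, where another token blocks it, and it has no neighbor in $N_0$. This proves the first part.

After an internal resolution, the moved set $A'$ of tokens of $A$ is such that $G[A'\cup Y]$ has no cycle, since one of these tokens now has a single neighbor in $Y$. Theorem~\ref{thm:kmm} completes the switch in $|A|$ moves. The vertices involved have no neighbor in $I\setminus A$. By Fact~\ref{fact:claw}, they have no neighbor on any other cycle of $\cC$.
\end{proof}

\begin{lemma}[$\ast$]\label{lem:internal}
A shortest internal resolution of $C$ can be computed in polynomial time, if one exists.
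\end{lemma}

\subsection{Proof of Theorem~\ref{thm:alg}}

For $s=d/2,\,d/2+1,\dots$ we generate candidate transformations of two types. We stop as soon as a candidate has length at most $2s+2d$. We show that round $s$ takes time $2^{O(s)}n^{O(1)}$, and that round $s=\ell$ succeeds if no earlier round does.

\paragraph*{Candidates from augmenting paths.}
An \emph{augmenting path} is an induced alternating path $P$, with $j$ black and $j+1$ white vertices, such that $I\symdiff V(P)$ is independent. Give weight $1$ to the white vertices and weight $1+1/(s+\frac12)$ to the black ones. An independent set heavier than $I$ exists if and only if there is an augmenting path with $j\le s$. The symmetric difference of such a set with $I$ has such a path as a component. A maximum-weight independent set of a claw-free graph can be found in polynomial time~\cite{Minty,NT}, so we can find such a path if there is one.

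Sliding $j$ tokens along $P$ gives an independent set $I'$ and a vertex $u\notin I'$ with no neighbor in $I'$. By claw-freeness, $u$ has no neighbor on any cycle of $G[I'\symdiff J]$. Hence each such cycle can be switched by first moving one of its tokens to $u$ and then applying Theorem~\ref{thm:kmm}. This costs one move more than the number of its tokens, and afterwards $u$ is again free.

Each of these cycles contains a vertex of $J\setminus I$, since otherwise it would lie within $P$. So there are at most $d/2$ of them. We finish by Theorem~\ref{thm:kmm}. The total length is at most
\[
j+|I'\setminus J|+d/2\le2j+d\le 2s+d .
\]

\paragraph*{Candidates from forests.}
For each $\cT\subseteq\cC$ we look for a small $\cT$-forest $F$. We switch the cycles in $\cT$ by Lemma~\ref{lem:tour}, switch the other cycles by Lemmas~\ref{lem:exit} and~\ref{lem:internal}, and finish by Theorem~\ref{thm:kmm}. The length is at most
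\begin{equation}\label{eq:len}
2|F|+\sum_{C\in\cC\setminus\cT}\rho_C+d/2 .
\end{equation}

To find $F$ we combine color-coding~\cite{AYZ} with the Dreyfus--Wagner recurrence~\cite{DW}. We go through a family of $2^{O(s)}\log n$ colorings $\chi\colon I\to\{1,\dots,s\}$ such that every set of at most $s$ black vertices is colored injectively by one of them~\cite{NSS}.

Fix $\chi$. For a step $\sigma$, a set $\Gamma$ of colors and a set $\cS\subseteq\cT$, let $\phi(\sigma,\Gamma,\cS)$ be the least number of nodes that can be attached below $\sigma$ subject to three conditions. Each node is enabled by its parent; the black vertices on each downward path have distinct colors from $\Gamma$; and every cycle of $\cS$ is met. Then $\phi(\sigma,\Gamma,\emptyset)=0$. For $\cS\neq\emptyset$, the value $\phi(\sigma,\Gamma,\cS)$ is the minimum of
\begin{itemize}
\item $\phi(\sigma,\Gamma,\cS')+\phi(\sigma,\Gamma,\cS\setminus\cS')$, over all $\emptyset\ne\cS'\subsetneq\cS$, and
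\item $1+\phi\bigl((w,b),\,\Gamma\setminus\{\chi(b)\},\,\{C\in\cS: b\notin A_C\}\bigr)$, over all steps $(w,b)$ enabled by $\sigma$ with $\chi(b)\in\Gamma$.
\end{itemize}
We evaluate $\phi$, with all colors and $\cS=\cT$, at a dummy step that enables exactly the initial steps not at a cycle of $\cT$. Distinct colors force distinct black vertices, so any finite value gives a $\cT$-forest. The best one found is no larger than any $\cT$-forest that uses at most $s$ black vertices. Since $|\cC|\le d/4\le s/2$, the round takes time $2^{O(s)}n^{O(1)}$.

\paragraph*{The round $s=\ell$ succeeds.}
Fix a shortest transformation. Let $K$ be the set of black vertices that lose their token at some time, so that $|K|\le\ell$. Let $H$ be the subgraph induced by $K$ and by the white vertices that ever receive a token. These white vertices have no neighbor in $I\setminus K$, and $H$ contains every cycle of $\cC$.

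If $K$ is not a maximum independent set of $H$, then there is an augmenting path with at most $\ell$ black vertices, and the first type of candidate succeeds. So assume that $K$ is maximum in $H$. Then every move of the fixed transformation is a slide.

Say that a chain of $H$ \emph{crosses} $C\in\cC$ if it meets both $A_C$ and $I\setminus A_C$. We divide the cycles into three classes. A cycle $C$ is \emph{isolated} if no chain of $H$ crosses it. It is \emph{rooted} if it is crossed by a chain of $H$ with root in $A_C$. Let $\cT$ be the set of all remaining cycles.

\begin{claim}\label{claim:cycles}
If $C$ is rooted, then $\rho_C\le|A_C|$. If $C$ is isolated, then $\rho_C$ is at most the number of moves of the fixed transformation that enter $A_C$ or a white vertex whose black neighbors all lie in $A_C$.
\end{claim}
\begin{proof}
Write $A=A_C$. Let $C$ be rooted, and take a crossing chain with root in $A$. Let $(w,t)$ be its first step with $t\notin A$. Then $t\in N_0$, whereas $w\notin N_0$ because $w$ has a neighbor in $A$. By Lemma~\ref{lem:exit}, an earlier slide of the chain leaves $N_2$. The slides up to the first such one form an internal resolution of length at most $|A|$.

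Now let $C$ be isolated. The fixed transformation eventually puts tokens on $Y_C$, so some token leaves $N_2$. Let $w\in N_1$ be the destination of the first such slide, and let $E$ be the set of tokens in $N_0$ at that time. The set $E\cup\{w\}$ is independent and larger than $I\setminus A$. So the symmetric difference of these two sets has a path component $P$ with more vertices in $E\cup\{w\}$ than in $I\setminus A$.

The vertices of $E$ have no neighbor in $A$. If $w\notin V(P)$, then $P$ is therefore an augmenting path in $H$, which is impossible. Thus $w\in V(P)$. By Fact~\ref{fact:claw}, $w$ has a neighbor $a\in A$. Suppose that it also has a neighbor in $I\setminus A$. Then $w$ is an end of $P$. Reading $P$ from its other end and finishing with the step $(w,a)$, we obtain a chain of $H$ that crosses $C$, a contradiction.

Hence $w$ has no neighbor in $I\setminus A$, and neither has any vertex of $N_2$. So the earlier slides within $N_2$, followed by the slide to $w$, can be performed on their own. They form an internal resolution, and they enter only vertices of the stated kind.
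\end{proof}

For each $C\in\cT$ choose a chain of $H$ that crosses $C$, and let $U$ be the set of all vertices on these chains. Such a chain crosses every cycle that it meets. So it meets no isolated cycle, and its root is on no cycle of $\cT$. By Lemma~\ref{lem:forest}, there is a $\cT$-forest of size at most $|U|$ whose black vertices lie in $K$. The algorithm therefore finds a $\cT$-forest $F$ with $|F|\le|U|$.

Every vertex of $U\setminus(I\setminus J)$ is entered by some move of the fixed transformation. Every white vertex of $H$ has a black neighbor, and the black neighbors of white vertices of $U$ lie in $U$. Hence the moves counted in Claim~\ref{claim:cycles} do not enter $U$, and they are different for different isolated cycles. It follows that
\[
|U|+\sum_{C\text{ isolated}}\rho_C\le\ell+d/2 .
\]
The rooted cycles contribute at most $d/2$ to the sum in~\eqref{eq:len}. So the candidate has length at most $2(\ell+d/2)+d/2+d/2=2\ell+2d$.\qed

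\begin{thebibliography}{99}

\bibitem{AHM} A.~Agrawal, S.~Hait, and A.~E. Mouawad. On finding short reconfiguration sequences between independent sets. In \emph{ISAAC}, 2022. arXiv:2209.05145.

\bibitem{Odd} O.~Aichholzer, S.~Brenner, J.~Dorfer, H.~P. Hoang, D.~Perz, C.~Rieck, and F.~Verciani. Flipping odd matchings in geometric and combinatorial settings. In \emph{GD}, 2025. arXiv:2508.18457.

\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM}, 42(4):844--856, 1995.

\bibitem{BKW} P.~Bonsma, M.~Kami\'nski, and M.~Wrochna. Reconfiguring independent sets in claw-free graphs. In \emph{SWAT}, 2014. arXiv:1403.0359.

\bibitem{BHIM} N.~Bousquet, T.~Hatanaka, T.~Ito, and M.~M\"uhlenthaler. Shortest reconfiguration of matchings. In \emph{WG}, 2019. arXiv:1812.05419.

\bibitem{CFM} R.~Chitnis, A.~E. Feldmann, and P.~Manurangsi. Parameterized approximation algorithms for bidirected Steiner network problems. \emph{ACM Trans. Algorithms}, 17(2), 2021.

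\bibitem{CHK} R.~Chitnis, M.~Hajiaghayi, and G.~Kortsarz. Fixed-parameter and approximation algorithms: A new look. In \emph{IPEC}, 2013. arXiv:1308.3520.

\bibitem{Dorfer} J.~Dorfer. Higher hardness results for the reconfiguration of odd matchings. In \emph{STACS}, 2026. arXiv:2602.09573.

\bibitem{DW} S.~E. Dreyfus and R.~A. Wagner. The Steiner problem in graphs. \emph{Networks}, 1(3):195--207, 1971.

\bibitem{GNS} J.~Guo, R.~Niedermeier, and O.~Such\'y. Parameterized complexity of arc-weighted directed Steiner problems. \emph{SIAM J. Discrete Math.}, 25(2):583--599, 2011.

\bibitem{GKM} M.~Gupta, H.~Kumar, and N.~Misra. On the complexity of optimal matching reconfiguration. In \emph{SOFSEM}, 2019.

\bibitem{GLRSW} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu. Parameterized Inapproximability Hypothesis under Exponential Time Hypothesis. In \emph{STOC}, 2024. arXiv:2311.16587.

\bibitem{Ito} T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno. On the complexity of reconfiguration problems. \emph{Theoret. Comput. Sci.}, 412:1054--1065, 2011.

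\bibitem{KMM} M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}. Complexity of independent set reconfigurability problems. \emph{Theoret. Comput. Sci.}, 439:9--15, 2012.

\bibitem{KSX} I.~Kanj, E.~Sedgwick, and G.~Xia. Computing the flip distance between triangulations. \emph{Discrete Comput. Geom.}, 58(2):313--344, 2017.

\bibitem{LP} L.~Lov\'asz and M.~D. Plummer. \emph{Matching Theory}. North-Holland, 1986.

\bibitem{Marx} D.~Marx. Can you beat treewidth? \emph{Theory of Computing}, 6:85--112, 2010.

\bibitem{Minty} G.~J. Minty. On maximal independent sets of vertices in claw-free graphs. \emph{J. Combin. Theory Ser. B}, 28(3):284--304, 1980.

\bibitem{NT} D.~Nakamura and A.~Tamura. A revision of Minty's algorithm for finding a maximum weight stable set of a claw-free graph. \emph{J. Oper. Res. Soc. Japan}, 44(2):194--204, 2001.

\bibitem{NSS} M.~Naor, L.~J. Schulman, and A.~Srinivasan. Splitters and near-optimal derandomization. In \emph{FOCS}, 1995.

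\bibitem{Nishimura} N.~Nishimura. Introduction to reconfiguration. \emph{Algorithms}, 11(4):52, 2018.

\bibitem{Rao} A.~Rao. Parallel repetition in projection games and a concentration bound. \emph{SIAM J. Comput.}, 40(6):1871--1891, 2011.

\end{thebibliography}

\appendix

\section{Proofs Omitted from Section~\ref{sec:hard}}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
We modify $D$ by routing each of the following sets of arcs through a binary out-tree of new nodes: the arcs leaving $o$, the entry arcs leaving the last node of a path $P_{x,\alpha}$, and the link arcs leaving a node $q_e$. The tree is joined to the common tail by a single arc. Symmetrically, we use in-trees for the arcs entering $o$, the exit arcs entering the first node of a path $P_{y,\beta}$, and the link arcs entering a node $p_e$.

The resulting instance is almost bipartite, has maximum degree three, and still has $d=8m$. The number $\nu$ of new nodes is polynomial in the size of the \textsc{2-CSP} instance and does not depend on $L$ or $W$.

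The transformation of Lemma~\ref{lem:ub} now also goes back and forth along one tree path for each variable and four for each constraint. These are at most $6m$ paths, so its length is at most $\ell^*+12m\nu$.

Lemma~\ref{lem:lb} remains true. Just before the terminal of $p_e$ first changes, the hole is $v^+$, where $v$ is the root of the in-tree of $p_e$. Trace the matching backwards from $v$. Whenever the node edge of a node $u\ne o$ is absent, $u^-$ is matched along an arc entering $u$, and the node edge of the tail of that arc is absent too. No node repeats, because $v^+$ is the hole. The trace leads to some $z_L$ and then back along its cycle. At $z_2$ it cannot enter the out-tree of $q_e$, since then $q_e^+$ would be matched outside its terminal. At $z_1$ it cannot return to $z_L$. So it continues through $P_{x,\alpha}$ to $o$. The argument for the terminal of $q_e$ is symmetric. Thus the edges counted in the lemma are still removed, where a rerouted arc is represented by its arc at the cycle, path or terminal to which it was charged.

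For Theorem~\ref{thm:hard}, take $L=W=6m\nu+2$. An unsatisfiable instance then has
\[
\ell\ge\ell^*+\min\{2W,\,2L-2\}>\ell^*+12m\nu .
\]
For Theorem~\ref{thm:gap}, choose $W$ as before, but require $4\eta Lm\ge g(8m)+24m\nu$. The same calculation then applies. In both cases $d=8m$. The graph has polynomial size in the first case, and size $h(m)N^{O(1)}$ for a computable function $h$ in the second.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:alg}}

\begin{proof}[Proof of Claim~\ref{claim:roots}]
We use two observations repeatedly. First, the last black vertex of $Q_b$ lies on no chain with a different root, and the same holds for $Q_{b'}$. Second, a vertex adjacent to two white vertices of a chain is distinct from and non-adjacent to all its other white vertices, by claw-freeness.

\smallskip\noindent
(i) Let $Q$ be a chain with root $b'$ that ends at $b$. It has no step at $R$. Let $(u,t_i)$ be its first step whose black vertex lies on $Q_b$, and suppose that $t_i\ne b'$. This step then has an origin $r$ that is not on $Q_b$. The chain $Q_b$ does not end at $t_i$, and (H) gives $u\sim v_i$. Neither $v_i$ nor $v_{i+1}$ is adjacent to $r$, so $u\perp v_{i+1}$ by Fact~\ref{fact:claw}(a). Following $Q$ up to $t_i$ and then the rest of $Q_b$, we obtain a chain with root $b'$ that meets the private target of $b$. This is a contradiction, so $t_i=b'$.

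\smallskip\noindent
(ii) Write the steps of $Q$ up to $b$ as $(u_h,s_h),\dots,(u_0,s_0)$, where $s_h=b'$ and $s_0=b=t_0$. Put $u_{-1}:=z$. We show by induction that, for $0\le i<h$,
\[
u_i\sim v_i,\qquad u_{i-1}\perp v_{i+1},\qquad u_i\sim v_{i+1},\qquad t_{i+1}=s_{i+1}.
\]
By the induction hypothesis, $t_j=s_j$ for all $j\le i$. In particular $b'$ is not among $t_0,\dots,t_i$, so by (i) the step $(v_{i+1},t_{i+1})$ exists.

Cut at $t_i$, the chains $Q$ and $Q_b$ share no other black vertex. Also $u_i\ne v_i$, since only $u_i$ is adjacent to $s_{i+1}$. So (H) gives $u_i\sim v_i$.

For $i=0$, we have $z\sim v_0$, and neither $v_0$ nor $v_1$ is adjacent to $t$. So $z\perp v_1$ by Fact~\ref{fact:claw}(a). For $i>0$, the vertex $u_{i-1}$ is adjacent to $v_{i-1}$ and $v_i$, so $u_{i-1}\perp v_{i+1}$.

The vertices $u_{i-1}$, $u_i$ and $v_{i+1}$ are neighbors of $t_i$, and $u_{i-1}\perp u_i$. Hence $u_i$ and $v_{i+1}$ are equal or adjacent. They are not equal, because $u_i\sim v_i$.

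Thus $u_i$ is adjacent to both $v_i$ and $v_{i+1}$. By Fact~\ref{fact:claw}(a), one of these is adjacent to $s_{i+1}$. It is not $v_i$, so $t_{i+1}=s_{i+1}$. This completes the induction, and $h=k$ follows.

\smallskip\noindent
(iii) By (i), $b$ reaches $b'$. Applying (i) with the roles exchanged shows that $b$ lies on $Q_{b'}$. Write the steps of $Q_{b'}$ from $b$ onwards as $(x_0,c_0),(x_1,c_1),\dots$, and let $j\ge0$ be maximal such that $c_i=t_i$ for all $i\le j$. Neither $Q_b$ nor $Q_{b'}$ ends at $t_j$, and $c_{j+1}\ne t_{j+1}$.

For $0\le i\le j$ we have $x_{i+1}\sim v_i$. Otherwise $Q_b$ up to $t_i$, followed by the rest of $Q_{b'}$, would be a chain with root $b$ that meets the private target of $b'$. In particular $x_1\sim v_0$, and it remains to show that $j=0$.

Suppose that $j\ge1$. The origin of $(x_0,b)$ precedes $b$ on $Q_{b'}$, so it is adjacent to neither $v_0$ nor $v_1$. By (H) we have $x_0\sim v_0$, and so $x_0\perp v_1$ by Fact~\ref{fact:claw}(a).

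Now assume that $x_i\perp v_{i+1}$ for some $i\le j$. Since also $x_i\perp x_{i+1}$, and all three vertices are neighbors of $t_i$, the vertices $x_{i+1}$ and $v_{i+1}$ are equal or adjacent. They are not equal, because $x_{i+1}\sim v_i$. So $x_{i+1}$ is adjacent to both $v_i$ and $v_{i+1}$. If $i<j$, this gives $x_{i+1}\perp v_{i+2}$, and we continue with $i+1$.

In the end, $x_{j+1}$ is adjacent to both $v_j$ and $v_{j+1}$. Neither of them is adjacent to its black neighbor $c_{j+1}$. This contradicts Fact~\ref{fact:claw}(a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:internal}]
If $|A|\le3$, we use breadth-first search over the $O(n^3)$ placements of the tokens of $A$.

Let $|A|\ge4$. Write $C=a_0y_0a_1y_1\dots$ in one of its two directions, with cyclic indices. Let $L_i$ be the set of vertices whose neighbors in $Y$ are exactly $y_{i-1}$ and $y_i$. Define a digraph with an arc $uv$ whenever, for some $i$, we have $v\in L_i$ and $u\perp v$, and either $u\in L_{i-1}$ or $y_{i-1}$ is the only neighbor of $u$ in $Y$. Call a directed path \emph{good} if it starts at a vertex of $N_1$ with no neighbor in $I\setminus A$ and ends at its first vertex in $A$.

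We use the following characterization from~\cite[Section~5]{BKW}. It holds for every independent set $I$ of a claw-free graph and every induced $I$-alternating cycle $C$ of length at least eight:
\begin{quote}
The cycle $C$ has an internal resolution if and only if there is a good path for one of its two directions.
\end{quote}

Compute a shortest good path $x_0x_1\dots x_p$ over both directions. Apply the characterization in the subgraph induced by $I$, $Y$ and the vertices entered by a shortest internal resolution. It gives a good path in which all vertices but the last are entered by this resolution. Hence $p\le\rho_C$.

We show by induction that a good path with $p$ arcs yields an internal resolution with at most $p$ slides. Apply the characterization in the subgraph induced by $I\cup Y\cup\{x_0,\dots,x_{p-1}\}$. It shows that some token of $A$ can slide to some $x_j$ with $j<p$. Find such a slide by trying all of them, and perform it.

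If $j=0$, the resolution is complete. Otherwise the slide stays within $N_2$. By the proof of Lemma~\ref{lem:exit}, the tokens of $A$ then form with $Y$ a new induced alternating cycle, with the same sets $L_i$ and the same digraph. For this cycle, $x_0\dots x_j$ is a good path with fewer than $p$ arcs, and the induction hypothesis applies.
\end{proof}

\end{document}
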